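\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\br}{\bar\rho}

\title{Poisson--Kingman Mixtures, Mixed Poisson Waiting Times, Iterated Gamma Subordinators, and Consistency for the Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Harrison~\cite{MH14}, and later Alamichel, Bystrova, Arbel and Kon Kam King~\cite{ABAK}, showed that mixtures based on Dirichlet, Pitman--Yor and other Gibbs-type priors of nonnegative index do not recover the number of components of a finite mixture. The latter authors left open the case of normalized random measures with independent increments, and of their finite multinomial versions. We show that in both classes the inconsistency theorem is false in general, and we locate the boundary. For regular kernels, including Gaussian location kernels, and under mild shape conditions on the prior, the posterior number of clusters is consistent if and only if the Laplace exponent satisfies $\psi(\lambda^2)-\psi(\lambda)\to0$ as $\lambda\to\infty$. In particular there are fixed priors, with infinitely many atoms, that recover every finite number of components. At the boundary, the number of surplus clusters has a Poisson limit. The proofs split the total mass into marked jumps and an independent remainder, a splitting that resembles one in the treatment of Gibbs partitions by Ho, James and Lau~\cite{HJL}. The case of iterated gamma subordinators is worked out.
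\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62G20; secondary 60G57, 60C05.\\
\emph{Keywords:} completely random measures, mixed Poisson processes, number of clusters, Poisson--Kingman partitions, posterior consistency.

\section{Introduction}
A standard source of random partitions of $[n]:=\{1,\ldots,n\}$ is sampling from the normalized jumps of a subordinator~\cite{Kingman,Pit03}. Let $(J_i)$ be the jumps up to time $1$ of a driftless subordinator with L\'evy density $\rho$, where $\int_0^\infty\rho=\infty$, and set
$$
\psi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\rho(s)\,ds,\qquad \br(x)=\int_x^\infty\rho(s)\,ds,\qquad \ell(s)=s\rho(s).
$$
Independently, let $(\xi_i)$ be iid with a diffuse law $H$ on a Borel set $\Theta\subset\mathbb R^d$. With $\mu=\sum_iJ_i\delta_{\xi_i}$ and $T=\mu(\Theta)$, the probability measure $G=\mu/T$ is a homogeneous \emph{normalized random measure with independent increments} (NRMI)~\cite{RLP}. Given $\mu$, draw iid labels $Z_1,\ldots,Z_n$ with probabilities $J_i/T$. Their ties define a partition of $[n]$ into $K_n$ clusters, with exchangeable partition probability function (EPPF)
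\begin{equation}\label{eppf}
p(n_1,\ldots,n_k)=\int_0^\infty\frac{u^{n-1}}{\Gamma(n)}e^{-\psi(u)}\prod_{j=1}^k\kappa_{n_j}(u)\,du,\qquad \kappa_b(u)=\int_0^\infty s^be^{-us}\rho(s)\,ds;
\end{equation}
see~\cite{JLP,Pit03}. The variable $u$ represents the $n$-th waiting time $U_n$ of a mixed Poisson process with rate $T$.

Ho, James and Lau~\cite{HJL} study the stable case by conditioning on $K_n$ and $U_n$. They use the fact that, given $K_n=k$, the density of $T$ is a power of its argument times a Riemann--Liouville integral of the stable density. This integral is a convolution: one factor accounts for the $k$ jumps that have been discovered, and the other for the remaining mass. We apply a similar decomposition, given for a general subordinator by the Mecke equation, to a question about mixture models.

\subsection{Preliminaries on mixtures and the number of clusters}
Let $(f_\xi)_{\xi\in\Theta}$ be a jointly measurable family of strictly positive probability densities with respect to a $\sigma$-finite measure $dx$, and put $f_G=\int f_\xi\,G(d\xi)$. In the NRMI mixture model the observations $X_1,\ldots,X_n$ are conditionally independent, and $X_i$ has density $f_{\xi_{Z_i}}$. Write $\Pi$ for the law of this model and $\Pi(\cdot|X)$ for the posterior. Suppose that the data are in fact iid with law $P_0$ and density $f_0=f_{G_0}$, where
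$$
G_0=\sum_{j=1}^kw_j\delta_{\vartheta_j},\qquad w_j>0,\quad\vartheta_j\text{ distinct}.
$$
The posterior is \emph{consistent at} $G_0$ if $\Pi(K_n=k|X)\to1$ in $P_0$-probability.

Miller and Harrison~\cite{MH13,MH14} proved, for a wide class of kernels, that Dirichlet and Pitman--Yor mixtures satisfy
\begin{equation}\label{MH}
\limsup_{n\to\infty}\Pi(K_n=k|X)<1\quad\text{a.s.}
\end{equation}
Alamichel et al.~\cite{ABAK} extended \eqref{MH} to Gibbs-type priors and to several finite-dimensional priors. They record as open~\cite[Figure 1]{ABAK} the case of NRMIs and that of the normalized infinitely divisible multinomial (NIDM) processes of~\cite{LPR}. Finer results in~\cite{Asc26,HRR,Yang} concern the Dirichlet and Pitman--Yor priors.

Several remedies are known. One may put a prior on a finite number of components~\cite{Nobile}, post-process the posterior~\cite{GHN}, or let the prior depend on $n$~\cite{OhnLin,ZMD}. Ascolani, Lijoi, Rebaudo and Zanella~\cite{ALRZ} obtain consistency from a prior on the Dirichlet concentration parameter, for kernels of bounded support and completely separated components. To our knowledge, no fixed prior with infinitely many atoms was known to be consistent for overlapping components, such as Gaussian ones.

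We use two shape conditions on the L\'evy density.
\begin{enumerate}
\item[(R1)] $\rho$ is positive and nonincreasing, and $s^{1+\beta}\rho(s)$ is nonincreasing on $[s_0,\infty)$ for some $\beta\in(0,1)$ and $s_0\ge1$.
\item[(R2)] On $(0,1]$, the function $\ell$ is either bounded or bounded away from zero.
\end{enumerate}
They hold for the gamma, stable and generalized gamma subordinators. Given (R1), condition (R2) holds whenever $\ell(0+)$ exists in $[0,\infty]$.

For the conditions on the kernel, fix disjoint closed balls $B_j\subset\Theta$ of radius at most $1$, centered at the $\vartheta_j$. Set $r(\xi)=|\xi-\vartheta_j|^2$ on $B_j$ and $r(\xi)=1$ elsewhere, and define
$$
D(G)=\sum_{j=1}^k|G(B_j)-w_j|+\sum_{j=1}^k\Big|\int_{B_j}(\xi-\vartheta_j)\,G(d\xi)\Big|+\int r\,dG.
$$
Discrepancies of this type come from the theory of strong identifiability~\cite{Chen,ManoleHo}. Let $\|\cdot\|$ be the norm of $L^2(P_0)$, and let $\chi(\xi)=\|f_\xi/f_0\|\ge1$.
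\begin{enumerate}
\item[(K1)] On each $B_j$, $H$ has a Lebesgue density bounded away from $0$ and $\infty$, and $\|(f_\xi-f_{\vartheta_j})/f_0\|\le C|\xi-\vartheta_j|$.
\item[(K2)] There is a bounded vector-valued statistic $t$ such that $|\int t\,(f_G-f_0)\,dx|\ge D(G)$ for every probability measure $G$ on $\Theta$.
\item[(K3)] $\int\log\chi\,dH<\infty$.
\item[(K4)] There is a set $\mathcal X_0$, with $P_0(\mathcal X_0)>0$, on which $\sup_\xi f_\xi(x)\le Cf_H(x)$.
\end{enumerate}
The appendix verifies these conditions, at every $G_0$, for Gaussian, Student, logistic and Laplace location kernels.

\subsection{Outline}
Our main result, Theorem~\ref{main}, states that under the conditions above the posterior is consistent at $G_0$ if and only if
\begin{equation}\label{crit}
\psi(\lambda^2)-\psi(\lambda)\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}
The criterion involves neither the kernel nor $G_0$, and it is compatible with $\psi(\infty)=\infty$. It can be read as follows. A surplus atom is sampled once its weight exceeds about $1/n$, but the data contradict it only once its weight exceeds about $n^{-1/2}$. The expected number of jumps between these two sizes is about $\psi(n)-\psi(\sqrt n)$.

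Section~\ref{sec:decomp} records the decomposition of the total mass, and uses the waiting time $U_n$ to prove \eqref{MH} when $\ell$ is bounded below. Section~\ref{sec:mass} bounds the posterior in terms of the remainder. Section~\ref{sec:poisson} proves a Poisson limit theorem for $K_n-k$, which contains the sufficiency of \eqref{crit}, and Section~\ref{sec:crit} proves necessity. Section~\ref{sec:examples} treats iterated gamma subordinators and NIDM processes. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Marked jumps, remainders and waiting times}\label{sec:decomp}
For an ordered $k$-tuple of distinct atoms of $\mu$, let $S$ be the sum of their jumps, $q=(q_j)$ the jumps divided by $S$, and $\zeta=(\zeta_j)$ their locations. Let $\mu'$ be the \emph{remainder} left after deleting these atoms, and set $T'=\mu'(\Theta)$ and $G^\circ=\sum_jq_j\delta_{\zeta_j}$. Thus
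$$
T=S+T',\qquad G=(SG^\circ+\mu')/T.
$$
The multivariate Mecke equation~\cite[Chapter 4]{LP} gives, for measurable $\Phi\ge0$,
\begin{equation}\label{mecke}
\E\sum_{k\text{-tuples}}\Phi(S,q,\zeta,\mu')=\int\E[\Phi(S,q,\zeta,\mu')]\,S^{k-1}\prod_{j=1}^k\rho(Sq_j)\,dS\,dq\,H^k(d\zeta).
\end{equation}
On the right, $\mu'$ has the law of $\mu$, and $dq=dq_1\cdots dq_{k-1}$. This is the general form of the convolution in~\cite{HJL}; see also~\cite{PPY}. In the stable case scaling makes the integrals explicit. Here monotonicity of $\rho$ takes the place of scaling.

For $\sigma\in[0,\infty)$ consider the condition
\begin{equation}\label{Cs}
\lim_{\lambda\to\infty}\{\psi(\lambda^z)-\psi(\lambda)\}=\sigma\log z\qquad\text{for every }z>1.
\end{equation}

\begin{lem}\label{levy}
Assume (R1).
\begin{enumerate}
\item[(i)] $\ell(1/\lambda)\le6\{\psi(2\lambda)-\psi(\lambda)\}$ and $\ell(x)\le2\{\br(x/2)-\br(x)\}$.
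\item[(ii)] $|\psi(1/x)-\br(x)|\le\sup_{s\le x}\ell(s)$.
\item[(iii)] Condition \eqref{Cs} holds if and only if $\br(x^z)-\br(x)\to\sigma\log z$ as $x\downarrow0$, for every $z>1$. It implies $\ell(0+)=0$. When $\sigma=0$ it suffices, in either form, to check $z=2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), restrict the defining integrals to $(0,1/\lambda)$ and $(x/2,x)$, use monotonicity of $\rho$, and note that $\int_0^1(e^{-y}-e^{-2y})dy>1/6$. For (ii), write the difference as $\int_0^x(1-e^{-s/x})\rho(s)ds-\int_x^\infty e^{-s/x}\rho(s)ds$. Both integrals lie between $0$ and $\sup_{s\le x}\ell(s)$. By (i), either condition in (iii) gives $\limsup_{s\downarrow0}\ell(s)\le6\sigma\log z$ for all $z>1$. Hence $\ell(0+)=0$, and the equivalence follows from (ii). The last assertion follows by iteration and monotonicity.
\end{proof}

\subsection{A mixed Poisson bound for splitting off a singleton}
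\begin{prop}\label{singleton}
Assume (R1) and $\inf_{(0,1]}\ell>0$. For each $k$ there is $c_k>0$ such that, whenever $n_1\ge2$,
$$
p(n_1-1,n_2,\ldots,n_k,1)\ge\frac{c_k}{n_1}\,p(n_1,\ldots,n_k).
$$
\end{prop}
\begin{proof}
For $b\ge1$ put
$$
a_b(u)=\frac{u^b\kappa_b(u)}{b!}=\frac1u\int_0^\infty\frac{y^be^{-y}}{b!}\rho(y/u)\,dy.
$$
Since $\rho$ is nonincreasing, $a_b(u)$ is nonincreasing in $b$ and $ua_b(u)$ is nondecreasing in $u$. In particular $\kappa_{b-1}(u)/\kappa_b(u)\ge u/b$. By \eqref{eppf}, the ratio of the two EPPF values is therefore at least $\E[a_1(U)]/n_1$, where $U$ has density proportional to $u^{-1}e^{-\psi(u)}\prod_ja_{n_j}(u)$. For $u\ge1$ we have $a_1(u)\ge\ell(1/u)/4\ge c$. It remains to bound $\PP(U\ge1)$ from below.

We claim that $a_b(u)\le Cu^\beta a_b(1)$ for all $u\le1$ and $b\ge1$. For $y\ge s_0$, (R1) gives $u^{-1}\rho(y/u)\le u^\beta\rho(y)$. The range $y<s_0$ contributes at most
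$$
\frac{s_0^{b-1}}{b!}\,u\int_0^{s_0/u}s\rho(s)\,ds\le C\frac{s_0^b}{b!}u^\beta,
$$
while $a_b(1)\ge cs_0^b/b!$. This proves the claim. Also $a_b(u)\ge a_b(1)/2$ for $u\in[1,2]$. Hence $\PP(U<1)/\PP(1\le U\le2)$ is bounded, uniformly in $n_1,\ldots,n_k$.
\end{proof}

The argument of Miller and Harrison~\cite{MH14} now applies. We include it for completeness.

\begin{thm}\label{fast}
Assume (R1), (K4) and $\inf_{(0,1]}\ell>0$. Then \eqref{MH} holds.
\end{thm}
\begin{proof}
For a block $B$ let $\bar f(X_B)=\int\prod_{i\in B}f_\xi(X_i)H(d\xi)$. If $i\in B$ and $X_i\in\mathcal X_0$, then $\bar f(X_B)\le C\bar f(X_{B\setminus\{i\}})\bar f(X_i)$. Almost surely for large $n$, every partition with $k$ blocks has at least $cn$ indices with $X_i\in\mathcal X_0$ that are not singletons. By Proposition~\ref{singleton}, making such an index a singleton multiplies the posterior probability of the partition by at least $c/n$. A partition with $k+1$ blocks arises in at most $k(k+1)$ ways. Summing gives $\Pi(K_n=k+1|X)\ge c\,\Pi(K_n=k|X)$.
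\end{proof}

\begin{rem}
The proof uses (K4) only to verify the condition of \cite{MH14} on single-cluster marginals. So Theorem~\ref{fast} also holds for the other kernels treated there, including Gaussians with unknown mean and covariance under a conjugate base measure.
\end{rem}

\section{Posterior mass in terms of the remainder}\label{sec:mass}
This section assumes (R1), (K1) and (K2). Put
$$
\delta=n^{-1/2},\qquad\nu=k(d+1)-1,\qquad L_n(G)=\prod_{i=1}^n\frac{f_G(X_i)}{f_0(X_i)}.
$$
For an event $B$ concerning $\mu$ and the labels, let $\Lambda_n(B)$ be the prior expectation of $\ind_B\prod_if_{\xi_{Z_i}}(X_i)/f_0(X_i)$, with the data held fixed. Then $\Pi(B|X)$ is proportional to $\Lambda_n(B)$. If $B$ depends only on $\mu$, then $\Lambda_n(B)=\int_BL_n(G)\,d\Pi$. With $\E_0$ denoting expectation under $P_0$, Fubini's theorem gives, for any set $\mathcal D$ of data,
\begin{equation}\label{fubini}
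\E_0[\ind_{\mathcal D}\Lambda_n(B)]=\Pi(B,\,X\in\mathcal D).
\end{equation}
We combine \eqref{fubini} with tests, as in~\cite{GGV,RM}.

\subsection{An upper bound}
Let $\mathcal D_n(R)=\{|n^{-1}\sum_it(X_i)-\int tf_0|\le R\delta\}$. Its $P_0$-probability is at least $1-C/R^2$. By (K2) and Hoeffding's inequality there is $a>0$, depending only on $t$, such that
\begin{equation}\label{test}
\Pi(X\in\mathcal D_n(R)\,|\,\mu)\le C_R\,e^{-4anD(G)^2}.
\end{equation}
Hoeffding's inequality is used when $D(G)\ge2R\delta$, and the other case is absorbed in $C_R$.

Fix $\gamma\ge1$, and set $w_*=\min_jw_j$ and $\tau=w_*/(10\gamma)$. A \emph{marking} is a $k$-tuple of atoms whose $j$-th member lies in $B_j$ and has jump at least $\tau T$. Define
$$
\omega(dS)=S^{k-1}\rho(S)^k\,dS=\ell(S)^{k-1}\rho(S)\,dS,\qquad\omega_\tau(dS)=S^{k-1}\rho(\tau S)^k\,dS.
$$
The substitution $s=\tau S$ turns $\omega_\tau(dS)$ into $\tau^{-k}\omega(ds)$. Let $V(y)$ be the event that every atom of $\mu'$, with jump $s$ and location $\xi$, satisfies $s\,r(\xi)\le y$. Put $y_n=\tau^{-1}\delta\log n$.

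\begin{lem}\label{upper}
Let $B$ be an event and let $\Phi\ge0$. Suppose that for every marking
$$
e^{-anD(G)^2}\,\Pi(B|\mu)^{1/2}\le\Phi(S,\mu')+n^{-\gamma}.
$$
Then, for large $n$,
$$
\E_0[\ind_{\mathcal D_n(R)}\Lambda_n(B)]\le C_R\Big\{\delta^\nu\int\E[\Phi(S,\mu')\ind_{V(y_nS)}]\,\omega_\tau(dS)+n^{-\gamma}\Big\}.
$$
\end{lem}
\begin{proof}
Use \eqref{fubini} and \eqref{test}, and bound the probability of an intersection by the geometric mean of the two probabilities. The left side is then at most $C_R\E[e^{-2anD(G)^2}\Pi(B|\mu)^{1/2}]$. The event $D(G)>\delta\log n$ contributes $O(n^{-\gamma})$.

Suppose that $D(G)\le\delta\log n$. Let $B_j'$ be the ball about $\vartheta_j$ of squared radius $4\delta\log n/w_*$. For large $n$, Markov's inequality for $r$ gives $G(B_j')\ge w_*/2$, and $h:=H(B_j')\le n^{-1/5}$. Write $P_i=J_i/T$. If there is no marking, then for some $j$
$$
Y_j:=\sum_{i:P_i<\tau}P_i\,\ind_{\{\xi_i\in B_j'\}}\ge w_*/2.
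$$
Given the weights, the locations are iid. Choose $u$ with $e^{u\tau}=1/h$. By convexity,
$$
\E e^{uY_j}\le\exp\{h(e^{u\tau}-1)/\tau\}\le e^{1/\tau}.
$$
Hence $\PP(Y_j\ge w_*/2)\le e^{1/\tau}h^{w_*/(2\tau)}=O(n^{-\gamma})$.

On the remaining event, bound the integrand by a sum over markings and apply \eqref{mecke}. A marking has $T\le S/\tau$ and $q_j\ge\tau$, so $\prod_j\rho(Sq_j)\le\rho(\tau S)^k$. Each atom of $\mu'$ satisfies $s\,r(\xi)\le TD(G)\le y_nS$, so $V(y_nS)$ occurs. For fixed $(S,\mu')$ there are numbers $u_j$ and vectors $v_j$, free of $(q,\zeta)$, such that
$$
D(G)^2\ge\sum_{j<k}|(S/T)q_j-u_j|^2+\sum_{j\le k}|(S/T)q_j(\zeta_j-\vartheta_j)-v_j|^2.
$$
Since $(S/T)q_j\ge\tau$, integrating $e^{-anD(G)^2}$ first over $\zeta$ and then over $q$ gives at most $C\delta^\nu$.
\end{proof}

\subsection{Second moments near the true mixture}
Put $g_G=\sqrt n(f_G/f_0-1)$. When $g_{G_1},g_{G_2}\in L^2(P_0)$,
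\begin{equation}\label{second}
\E_0[L_n(G_1)L_n(G_2)]=\big(1+\langle g_{G_1},g_{G_2}\rangle/n\big)^n.
\end{equation}
Let $\mathcal Q_n(M)$ be the set of $(q,\zeta)$ with $q_j\ge\tau$ and $\zeta_j\in B_j$ for all $j$, and $D(G^\circ)\le M\delta$.

\begin{lem}\label{local}
For each fixed $M>0$ and large $n$, the following hold with constants free of $M$.
\begin{enumerate}
\item[(i)] The $dq\,H^k(d\zeta)$-measure of $\mathcal Q_n(M)$ lies between $c(M\delta)^\nu$ and $C(M\delta)^\nu$.
\item[(ii)] $\|g_{G^\circ}\|\le CM$ on $\mathcal Q_n(M)$.
\item[(iii)] If $\bar L$ is an average of $L_n(G)$ over measures with $\|g_G\|\le z$, then $\E_0(\bar L-1)^2\le e^{z^2}-1$.
\end{enumerate}
\end{lem}
\begin{proof}
When $q_j\ge\tau$ and $\zeta_j\in B_j$, the quantity $D(G^\circ)$ is comparable to $\sum_j(|q_j-w_j|+|\zeta_j-\vartheta_j|)$. So (i) and (ii) follow from (K1) and $f_{\vartheta_j}/f_0\le1/w_j$. Statement (iii) follows from \eqref{second}.
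\end{proof}

\section{Poisson limits for the number of surplus clusters}\label{sec:poisson}
In this section we assume (R1), (K1), (K2) and \eqref{Cs}. If $\sigma>0$ we also assume that $\chi<\infty$ $H$-almost everywhere. By Lemma~\ref{levy}, $\ell$ is bounded, $\ell(0+)=0$, and
\begin{equation}\label{windows}
\br(n^{-v})-\br(n^{-u})\longrightarrow\sigma\log(v/u),\qquad0<u<v.
\end{equation}
Define
$$
b_n=\delta^\nu e^{-\br(\delta)}\,\omega([\delta,\infty)).
$$
Since $\ell(0+)=0$, we have $e^{-\br(\delta)}=n^{-o(1)}$. We take $\gamma=\nu$ in Section~\ref{sec:mass}, so that $n^{-\gamma}=o(b_n)$.

Fix $\eta\in(0,1/20)$ and $M\ge2$. Below, $c$ and $C$ do not depend on $\eta$ or $M$, and inequalities hold for $n$ large, depending on $\eta$ and $M$. Set $I_n=[n^{-\eta},n^\eta]$ and
$$
x_0=n^{-1/2+2\eta},\quad x_1=n^{-1/2-2\eta},\quad x_2=n^{-1+2\eta},\quad x_3=n^{-1-2\eta}.
$$
Call the remainder $\mu'$ \emph{clean} if
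\begin{enumerate}
\item[(a)] it has no jump in $(x_1,\infty)$ or in $(x_3,x_2]$;
\item[(b)] $T'\le n^{\eta/2}x_1$, and its jumps of size at most $x_3$ sum to at most $n^{\eta/2}x_3$;
\item[(c)] $\chi\le n^{\eta/4}$ at the location of each of its jumps in $(x_2,x_1]$.
\end{enumerate}
Let $W$ be the number of its jumps in $(x_2,x_1]$, and put $\lambda_\eta=\sigma\log\{(1-2\eta)/(1/2+2\eta)\}$.

\begin{lem}\label{clean}
Let $\mu'$ have the law of $\mu$.
\begin{enumerate}
\item[(i)] $ce^{-\br(\delta)}\le\PP(\mathrm{clean})\le e^{-\br(\delta)}$. Given that $\mu'$ is clean, the law of $W$ converges in total variation to $\mathrm{Poisson}(\lambda_\eta)$.
\item[(ii)] $\PP(V(x_0))\le Ce^{-\br(\delta)}$ and $\PP(\mathrm{not\ clean}\,|\,V(x_0))\le C\eta$.
\item[(iii)] $\omega(I_n)\sim\omega([\delta,\infty))$ and $\delta^\nu\int_{S\notin I_n}\PP(V(y_nS))\,\omega_\tau(dS)=o(b_n)$.
\end{enumerate}
\end{lem}
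\begin{proof}
Event (a) has probability $\exp\{-\br(x_1)-\br(x_3)+\br(x_2)\}$. Given (a), the variable $W$ is Poisson with mean tending to $\lambda_\eta$. The jumps below $x$ have expected sum $\int_0^x\ell=o(x)$, so (b) fails with conditional probability $o(1)$. The expected number of jumps violating (c) is $\{\br(x_2)-\br(x_1)\}H(\chi>n^{\eta/4})$, which tends to $0$. With \eqref{windows}, this proves (i).

Next, $\PP(V(y))=\exp\{-\int\br(y/r)\,dH\}$. We have $0\le\br(y)-\br(y/r)\le(\sup\ell)\log(1/r)$, and the bound is $H$-integrable by (K1). For fixed $r>0$ the difference tends to $0$ as $y\downarrow0$. Hence
\begin{equation}\label{void}
\PP(V(y))\le Ce^{-\br(y)}\ \ (y>0),\qquad\int\br(y/r)\,dH=\br(y)+o(1)\ \ (y\downarrow0).
\end{equation}
This gives the first bound in (ii). Given $V(x_0)$, the atoms form the original Poisson process restricted to $\{s\,r(\xi)\le x_0\}$. The expected number of atoms violating (a) is then
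$$
\br(x_1)-\int\br(x_0/r)\,dH+\br(x_3)-\br(x_2)\longrightarrow\sigma\log\frac{(1+4\eta)(1+2\eta)}{(1-4\eta)(1-2\eta)}.
$$
Since (a) implies $V(x_0)$, conditions (b) and (c) are handled as in (i). This proves (ii).

For (iii), condition (R1) shows that $\omega$ and $\omega_\tau$ give mass $O(n^{-\eta\beta})$ to $(n^\eta,\infty)$, which is negligible. Put $e_n=\sup_{s\le n^{-\eta}}\ell(s)^{k-1}$. Then
\begin{equation}\label{en}
e_n=o\big(\omega([\delta,\infty))\big).
\end{equation}
Indeed $e_n\to0$ if $k\ge2$, while for $k=1$ we have $e_n=1$ and $\omega([\delta,\infty))=\br(\delta)\to\infty$. By \eqref{windows}, $\omega([\delta,n^{-\eta}])=O(e_n)$, which gives the first assertion. If $S<n^{-\eta}$ and $s=\tau S$, then $y_nS\le\min(s,\delta)$. By \eqref{void}, the integral over such $S$ is at most
$$
Ce_n\int_0^{n^{-\eta}}e^{-\br(\min(s,\delta))}\rho(s)\,ds=Ce_ne^{-\br(\delta)}\{1+\br(\delta)-\br(n^{-\eta})\}.
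$$
Now apply \eqref{windows} and \eqref{en}.
\end{proof}

Let $A_n$ be the event that some $k$-tuple has $S\in I_n$, $(q,\zeta)\in\mathcal Q_n(M)$ and a clean remainder. For large $n$ the tuple is unique, since it consists of the jumps above $x_1$. Whenever $S\in I_n$ and $\mu'$ is clean,
\begin{equation}\label{small}
T'/S\le\delta\,n^{-\eta/2}.
\end{equation}

\begin{prop}\label{outside}
For large $n$, $\ \E_0[\ind_{\mathcal D_n(R)}\Lambda_n(A_n^c)]\le C_R\{\eta+e^{-a(M-1)^2}\}\,b_n$.
\end{prop}
\begin{proof}
We have $|D(G)-D(G^\circ)|\le CT'/S$. By \eqref{small}, a marking with $S\in I_n$, a clean remainder and $D(G)\le(M-1)\delta$ implies $A_n$. So Lemma~\ref{upper} applies to $B=A_n^c$ with
$$
\Phi=\ind_{\{S\notin I_n\}}+\ind_{\{S\in I_n\}}\big(\ind_{\{\mathrm{not\ clean}\}}+e^{-a(M-1)^2}\big).
$$
For $S\in I_n$ we have $V(y_nS)\subset V(x_0)$. Also $\omega_\tau(I_n)\le\tau^{-k}\omega([\delta,\infty))$. The result follows from Lemma~\ref{clean}(ii) and (iii).
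\end{proof}

On $A_n$ the likelihood is nearly free of the remainder. To express this, define
$$
\tilde\Lambda_n=\PP(\mathrm{clean})\int_{I_n\times\mathcal Q_n(M)}L_n(G^\circ)\,S^{k-1}\prod_{j=1}^k\rho(Sq_j)\,dS\,dq\,H^k(d\zeta).
$$

\begin{prop}\label{inside}
Let $\pi_\eta(j)$, $j\in\mathbb Z$, be the $\mathrm{Poisson}(\lambda_\eta)$ probabilities.
\begin{enumerate}
\item[(i)] $\E_0\sum_j|\Lambda_n(A_n,\,K_n=k+j)-\pi_\eta(j)\tilde\Lambda_n|=o(b_n)$.
\item[(ii)] For each $\epsilon\in(0,1]$ and large $n$, $\ P_0(\tilde\Lambda_n<c\epsilon^\nu b_n)\le C\epsilon^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{mecke} and Lemmas~\ref{local}(i) and~\ref{clean}(i), $\E_0\tilde\Lambda_n=\Pi(A_n)=O(b_n)$. On $A_n$, each of the $k+W$ jumps above $x_2$ has weight at least $n^{-1+\eta}/2$ in $G$, so there are at most $2n$ of them. All other jumps have total weight at most $n^{-1-\eta/2}$. Therefore
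$$
\Pi(K_n\ne k+W\,|\,\mu)\le2ne^{-n^\eta/2}+n^{-\eta/2}\qquad\text{on }A_n.
$$
By \eqref{fubini}, we may replace $\{K_n=k+j\}$ by $\{W=j\}$ in (i).

Let $G_1$ be obtained from $G$ by deleting the jumps of size at most $x_3$ and renormalizing. Then $\E_0|L_n(G)-L_n(G_1)|\le2n^{-\eta/2}$. By \eqref{small}, condition (c) and Lemma~\ref{local}(ii), $\|g_{G_1}-g_{G^\circ}\|=O(n^{-\eta/4})$ and $\|g_{G^\circ}\|\le CM$. So \eqref{second} gives $\E_0\{L_n(G_1)-L_n(G^\circ)\}^2\to0$, uniformly on $A_n$. We may thus replace $L_n(G)$ by $L_n(G^\circ)$. After this replacement, \eqref{mecke} factors $\Lambda_n(A_n,W=j)$ as $\PP(W=j\,|\,\mathrm{clean})\tilde\Lambda_n$. Statement (i) now follows from Lemma~\ref{clean}(i).

For (ii), restrict the integral defining $\tilde\Lambda_n$ to $\mathcal Q_n(\epsilon)$ and use $\rho(Sq_j)\ge\rho(S)$. By Lemmas~\ref{local}(i) and~\ref{clean}(i),(iii), we get $\tilde\Lambda_n\ge c\epsilon^\nu b_n\bar L$, where $\bar L$ is an average of $L_n(G^\circ)$ over $\mathcal Q_n(\epsilon)$. By Lemma~\ref{local}(ii),(iii), $P_0(\bar L<1/2)\le C\epsilon^2$.
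\end{proof}

\begin{thm}\label{poisson}
Assume (R1), (K1), (K2) and \eqref{Cs}. If $\sigma>0$, assume also that $\chi<\infty$ $H$-almost everywhere. Then the total variation distance between the posterior law of $K_n-k$ and $\mathrm{Poisson}(\sigma\log2)$ tends to zero in $P_0$-probability. In particular,
\begin{enumerate}
\item[(i)] $\Pi(K_n=k|X)\to2^{-\sigma}$ in $P_0$-probability;
\item[(ii)] under \eqref{crit}, the posterior is consistent at $G_0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{inside}(i), the distance between the posterior law of $K_n-k$ and $\pi_\eta$ is at most $\{\Lambda_n(A_n^c)+o_{P_0}(b_n)\}/\tilde\Lambda_n$. First choose $\epsilon$ small and $R$ large. Then, with probability close to $1$, both $\mathcal D_n(R)$ and $\tilde\Lambda_n\ge c\epsilon^\nu b_n$ hold. Next choose $\eta$ small and $M$ large. By Proposition~\ref{outside} and Markov's inequality, the ratio is then small with probability close to $1$, for all large $n$. Finally $\lambda_\eta\to\sigma\log2$ as $\eta\downarrow0$. For (ii), recall from Lemma~\ref{levy}(iii) that \eqref{crit} is \eqref{Cs} with $\sigma=0$.
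\end{proof}

\section{The criterion for consistency}\label{sec:crit}
We now prove necessity when $\ell$ is bounded, without assuming that any limit exists. Put $L=\sup\ell$ and
$$
m(y)=\int_0^\infty e^{-\br(yS)}\,\omega(dS),\qquad y>0.
$$
Note that $e^{-\br}$ is the distribution function of the largest jump of $\mu'$. Since $\omega(dS)\le L^{k-1}\rho(S)dS$, we have $m(1)<\infty$. The function $m$ is nondecreasing and satisfies
\begin{equation}\label{doubling}
m(zy)\le z^Lm(y),\qquad z\ge1.
\end{equation}

\begin{prop}\label{twobounds}
Assume (R1), (K1), (K2), (K3) and $L<\infty$.
\begin{enumerate}
\item[(i)] $\Lambda_n(K_n=k)=O_{P_0}(\delta^\nu m(1/n))$.
\item[(ii)] There is $c>0$ such that, for large $n$, with $P_0$-probability at least $1/2$,
$$
\Lambda_n(K_n>k)\ge c\,\delta^\nu\{m(n^{-3/4})-m(n^{-7/8})\}.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Take $\gamma=\nu+L$, so that $n^{-\gamma}=o(\delta^\nu m(1/n))$ by \eqref{doubling}. Given a marking, $K_n=k$ requires either that a marked atom is not sampled or that no atom of $\mu'$ is sampled. As $T\le S/\tau$,
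$$
\Pi(K_n=k\,|\,\mu)\le ke^{-\tau n}+e^{-\tau nT'/S}.
$$
So Lemma~\ref{upper} applies with $\Phi=e^{-\tau nT'/(2S)}$. By Lemma~\ref{levy}(ii),
\begin{equation}\label{laplace}
\E e^{-\lambda T'}=e^{-\psi(\lambda)}\le Ce^{-\br(1/\lambda)}.
\end{equation}
Hence $\int\E[\Phi]\,d\omega_\tau\le Cm(2/(\tau^2n))\le Cm(1/n)$. This proves (i).

For (ii), fix $\epsilon\in(0,1]$. Let $E_n$ be the event that some $k$-tuple has $(q,\zeta)\in\mathcal Q_n(\epsilon)$, that the largest jump of its remainder lies in $(Sn^{-7/8},Sn^{-3/4}]$, and that $\int\chi\,d\mu'\le\epsilon\delta S$. For large $n$ the tuple consists of the $k$ largest jumps, so it is unique.

Let $\mu'$ have the law of $\mu$, and condition on its largest jump being $z$. The location of that jump has law $H$, and the other jumps form the Poisson process restricted to $(0,z)$. With $h=\epsilon n^{1/4}$, Markov's inequality and subadditivity of $\min(1,\cdot)$ give
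\begin{equation}\label{chi}
\PP\Big(\int\chi\,d\mu'>hz\,\Big|\,z\Big)\le\int\Big\{\min(1,\chi/h)+L\int_0^1\min(1,u\chi/h)\frac{du}u\Big\}dH.
\end{equation}
The right side does not depend on $z$. Its integrand is at most $1+L+L\log\chi$ for $h\ge1$, so it tends to $0$ by (K3). Since $hz\le\epsilon\delta S$ for $z\le Sn^{-3/4}$, formula \eqref{mecke} yields
$$
\Pi(E_n)\ge c(\epsilon\delta)^\nu\{m(n^{-3/4})-m(n^{-7/8})\}.
$$
On $E_n$ we have $\|g_G\|\le C\epsilon$. By Lemma~\ref{local}(iii) we can fix $\epsilon$ so that $\Lambda_n(E_n)\ge\Pi(E_n)/2$ with probability at least $3/4$. On $E_n$ there are also $k+1$ atoms of weight at least $n^{-7/8}/2$. Thus $\Pi(E_n,K_n\le k)=o(\Pi(E_n))$, and (ii) follows from \eqref{fubini}.
\end{proof}

\begin{thm}\label{main}
Assume (R1), (R2) and (K1)--(K4). The posterior number of clusters of the NRMI mixture is consistent at $G_0$ if and only if $\psi(\lambda^2)-\psi(\lambda)\to0$ as $\lambda\to\infty$.
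\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{poisson}(ii). Conversely, suppose that the posterior is consistent. By Theorem~\ref{fast}, $\ell$ is not bounded away from zero on $(0,1]$. So $\ell$ is bounded, by (R2) and (R1).

Consistency implies $\Lambda_n(K_n>k)/\Lambda_n(K_n=k)\to0$ in probability. Proposition~\ref{twobounds} then gives
$$
m(n^{-3/4})-m(n^{-7/8})=o(m(1/n)).
$$
As $m(1/n)\le m(n^{-7/8})$, it follows that $m(n^{-7/8})/m(n^{-3/4})\to1$. By monotonicity, $m(y^{8/7})/m(y)\to1$ as $y\downarrow0$. Iterating,
\begin{equation}\label{mslow}
m(y^5)/m(y)\longrightarrow1,\qquad m(y)=y^{o(1)}.
\end{equation}

We next show that the range $S\in[y,1/y]$ contributes at least $c\,m(y)$ to $m(y)$. The range $S>1/y$ contributes $O(y^\beta)=o(m(y))$. The range $S<y$ contributes at most
\begin{equation}\label{lowS}
L^{k-1}\int_0^ye^{-\br(S)}\rho(S)\,dS=L^{k-1}e^{-\br(y)},
\end{equation}
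which is at most a constant times the contribution of $[1,2]$. This proves the claim.

For $S\in[y,1/y]$ we have $y^5S\le y^4<y^2\le yS$. Therefore
$$
m(y)-m(y^5)\ge c\,m(y)\big(1-e^{-\{\br(y^4)-\br(y^2)\}}\big).
$$
By \eqref{mslow}, $\br(y^4)-\br(y^2)\to0$. Lemma~\ref{levy}(iii) turns this into \eqref{crit}.
\end{proof}

\begin{rem}
Tilting the law of $\mu$ by a function of $T$ that is bounded away from $0$ and $\infty$ changes every $\Lambda_n(B)$ by a bounded factor. Theorem~\ref{main} therefore extends to the corresponding Poisson--Kingman priors.
\end{rem}

\begin{rem}
Two cases are not covered. First, (K2) fails for Gaussian kernels with unknown mean and variance, since a normal density is a mixture of narrower ones. For these kernels we prove only Theorem~\ref{fast}. Second, we do not prove necessity when $\ell$ has lower limit $0$ and upper limit $\infty$ at the origin, which is the case excluded by (R2).
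\end{rem}

\section{Iterated gamma subordinators and multinomial processes}\label{sec:examples}
\subsection{The iterated gamma case}
Composing independent gamma subordinators gives the Laplace exponents
$$
\psi_1(\lambda)=\log(1+\lambda),\qquad\psi_{i+1}(\lambda)=\log(1+\psi_i(\lambda)).
$$
Each is unbounded, so each defines a prior with infinitely many atoms. The choice $\psi=\theta\psi_1$ gives the Dirichlet process.

\begin{cor}\label{iterated}
Let $\theta>0$, and assume (K1)--(K4).
\begin{enumerate}
\item[(i)] If $\psi=\theta\psi_2$, the posterior law of $K_n-k$ converges to $\mathrm{Poisson}(\theta\log2)$.
\item[(ii)] If $\psi=\theta\psi_i$ with $i\ge3$, the posterior is consistent at $G_0$. In particular \eqref{MH} fails.
\end{enumerate}
\end{cor}
\begin{proof}
Complete Bernstein functions are closed under composition and have completely monotone L\'evy densities~\cite[Chapters 6 and 7]{SSV}. So $\rho(s)=\int e^{-su}\,\mathsf n(du)$ for a measure $\mathsf n$. Since $\psi$ is analytic at the origin, $\rho$ has an exponential moment at infinity, and $\mathsf n$ is carried by some $[u_0,\infty)$ with $u_0>0$. Thus $-\rho'/\rho\ge u_0$, and (R1) holds. Condition \eqref{Cs} holds with $\sigma=\theta$ for $i=2$ and with $\sigma=0$ for $i\ge3$. Apply Theorem~\ref{poisson}. For the last assertion, pass to an almost surely convergent subsequence.
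\end{proof}

With the kernels of Proposition~\ref{location} below, the single prior in (ii) is consistent at every finite mixture, however much its components overlap. The convergence should be expected to be slow, since $\psi_3(n)-\psi_3(\sqrt n)\sim\log2/\log\log n$.

\subsection{The same criterion for NIDM processes}
An NIDM process~\cite{LPR} is $G=\mu/T$ with $\mu=\sum_{i=1}^NJ_i\delta_{\xi_i}$. Here the $J_i$ are iid with Laplace transform $e^{-\psi/N}$, and the $\xi_i$ are again iid with law $H$.

\begin{thm}\label{nidm}
Let $N>k$. Suppose that $J_1$ has a positive nonincreasing density $\mathsf p$, with $\mathsf p(s)=O(s^{-1-\beta})$ at infinity for some $\beta>0$. Assume (K1)--(K3). The posterior number of clusters of the NIDM mixture is consistent at $G_0$ if and only if \eqref{crit} holds.
\end{thm}
\begin{proof}
Let $F$ be the distribution function of $J_1$. By Karamata's Tauberian theorem~\cite[XIII.5]{Feller}, $F$ is slowly varying at $0$ if and only if $e^{-\psi/N}$ is slowly varying at infinity, and then $F(x)\sim e^{-\psi(1/x)/N}$. So \eqref{crit} is equivalent to $F(x^2)/F(x)\to1$, and it implies $F(x)=x^{o(1)}$.

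Formula \eqref{mecke} holds with $\mathsf p$ in place of $\rho$ and an extra factor $N!/(N-k)!$, where $\mu'$ now has $N-k$ atoms. Section~\ref{sec:mass} used only this formula, monotonicity of the density, and independence of the locations from the weights. It therefore remains valid. As $S\mathsf p(S)\le1$, the measures $\omega$ and $\omega_\tau$ are finite.

Assume \eqref{crit}. Put $b_n=\delta^\nu F(\delta)^{N-k}$ and $I_n=[n^{-1/4},n^{1/4}]$. Call $\mu'$ clean if all its jumps are at most $n^{-2}$, and set $W=0$. For $S\le n^{1/4}$ we have $V(y_nS)\subset V(n^{-1/5})$. A clean remainder lies in $V(n^{-1/5})$, and
$$
F(n^{-2})^{N-k}=\PP(\mathrm{clean})\le\PP(V(n^{-1/5}))\le\{F(n^{-1/10})+H(r<n^{-1/10})\}^{N-k}.
$$
The last $H$-probability is polynomially small, so both ends are asymptotic to $F(\delta)^{N-k}$. Moreover $\omega_\tau((0,n^{-1/4}))\to0$, and $\omega_\tau((n^{1/4},\infty))$ is polynomially small. These facts replace Lemma~\ref{clean}, with $V(n^{-1/5})$ in place of $V(x_0)$ and $o(1)$ in place of $C\eta$. For a clean remainder and $S\in I_n$ we have $T'/S\le Nn^{-7/4}$. The proofs of Propositions~\ref{outside} and~\ref{inside} and of Theorem~\ref{poisson} now apply with $G_1=G^\circ$ and $\lambda_\eta=0$, and give consistency.

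For necessity, repeat Section~\ref{sec:crit} with $F^{N-k}$, the distribution function of the largest jump of $\mu'$, in place of $e^{-\br}$. Theorem~\ref{fast} is not needed, and the Poisson structure entered only through \eqref{doubling}, \eqref{laplace}, \eqref{chi} and \eqref{lowS}. Concavity of $F$ gives $F(zx)\le zF(x)$ for $z\ge1$. This yields \eqref{doubling} with $L=N-k$. It also yields $\E e^{-\lambda J_1}=\int_0^\infty e^{-u}F(u/\lambda)du\le2F(1/\lambda)$, which is the bound in \eqref{laplace}. The probability in \eqref{chi} is at most $NH(\chi>h/N)$, which tends to $0$. The range $S<y$ in \eqref{lowS} contributes at most $CF(y)^{N-k}$, since $\omega$ is finite. The argument ends with $F(y^4)/F(y^2)\to1$.
\end{proof}

\begin{rem}
The hypotheses on $J_1$ hold for $\psi=\theta\psi_3$ with $0<\theta\le N$. Indeed $(1+\psi_2)^{-\theta/N}$ is a Stieltjes function~\cite[Chapter 7]{SSV}, so $\mathsf p$ is completely monotone, and analyticity at the origin gives an exponential tail. This NIDM mixture is consistent for every $k<N$.
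\end{rem}

\appendix
\section{Conditions on location kernels}
\begin{prop}\label{location}
Let $\Theta=\mathbb R^d$ and $f_\xi(x)=f(x-\xi)$, and let $H$ have a positive continuous density and a finite second moment. Suppose that $f$ is Gaussian, or that $\log f$ is Lipschitz. Then (K1)--(K4) hold at every finitely supported $G_0$.
\end{prop}
\begin{proof}
We have $f_0\ge w_jf_{\vartheta_j}$. In both cases,
$$
\int(f_\xi-f_{\vartheta_j})^2/f_{\vartheta_j}\,dx\le e^{C|\xi-\vartheta_j|^2}-1.
$$
This is a direct computation for Gaussian $f$. For Lipschitz $\log f$ it follows from $|f_\xi/f_{\vartheta_j}-1|\le e^{C|\xi-\vartheta_j|}-1$. The bound gives (K1) and (K3). Since $f$ is bounded and $f_H$ is positive and continuous, (K4) holds with $\mathcal X_0$ a ball.

For (K2), choose $e>0$ so small that the characteristic function of $f$ has no zero on $[-2ke,2ke]^d$. Let $\mathcal V$ be the space of real Fourier transforms of finite complex measures carried by this cube. Dividing such a measure by the characteristic function shows that each $v\in\mathcal V$ has the form $v(\xi)=\int t_v(x)f(x-\xi)dx$, with $t_v$ bounded and real.

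Put $\phi(\xi)=1-\prod_{l=1}^d\{\sin(e\xi_l)/(e\xi_l)\}^2$, which is comparable to $\min(1,|\xi|^2)$. The space $\mathcal V$ contains
$$
v_0=\prod_{i=1}^k\phi(\cdot-\vartheta_i),\qquad v_j=\prod_{i\ne j}\phi(\cdot-\vartheta_i),\qquad v_{jl}(\xi)=v_j(\xi)\sin\{e(\xi_l-\vartheta_{jl})\}.
$$
The function $v_0$ is comparable to $r$ and vanishes on the support of $G_0$. Hence $\int r\,dG\le C\int v_0\,d(G-G_0)$.

The functions $v_j$ and $v_{jl}$ vanish to second order at $\vartheta_i$ for $i\ne j$, and $v_j(\vartheta_j)>0$. Their linear combinations can therefore match any prescribed values and gradients at $\vartheta_1,\ldots,\vartheta_k$. So each of $\ind_{B_j}$ and $(\xi_l-\vartheta_{jl})\ind_{B_j}$ differs from such a combination by at most $Cr$. It follows that
$$
D(G)\le C\sum_v\Big|\int v\,d(G-G_0)\Big|=C\sum_v\Big|\int t_v\,(f_G-f_0)\,dx\Big|,
$$
where $v$ ranges over the finitely many functions displayed above. Take $t$ to be a large multiple of $(t_v)$.
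\end{proof}

\begin{thebibliography}{99}
\bibitem{ABAK} Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. \emph{Scand. J. Stat.} \textbf{51}. arXiv:2210.14201.
\bibitem{Asc26} Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.
\bibitem{ALRZ} Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. \emph{Biometrika} \textbf{110}. arXiv:2205.12924.
\bibitem{Chen} Chen, J. (1995). Optimal rate of convergence for finite mixture models. \emph{Ann. Statist.} \textbf{23}, 221--233.
\bibitem{Feller} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.
\bibitem{GGV} Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28}, 500--531.
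\bibitem{GHN} Guha, A., Ho, N. and Nguyen, X. (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. \emph{Bernoulli} \textbf{27}. arXiv:1901.05078.
\bibitem{HRR} Hairault, A., Robert, C. P. and Rousseau, J. (2022).Evidence estimation in finite and infinite mixture models and applications. arXiv:2205.05416.
\bibitem{HJL} Ho, M.-W., James, L. F. and Lau, J. W. (2018). Gibbs partitions, Riemann--Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators. arXiv:1802.05352.
\bibitem{JLP} James, L. F., Lijoi, A. and Pr\"unster, I. (2009). Posterior analysis for normalized random measures with independent increments. \emph{Scand. J. Stat.} \textbf{36}, 76--97.
\bibitem{Kingman} Kingman, J. F. C. (1975). Random discrete distributions. \emph{J. Roy. Statist. Soc. B} \textbf{37}, 1--22.
\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
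\bibitem{LPR} Lijoi, A., Pr\"unster, I. and Rigon, T. (2024). Finite-dimensional discrete random structures and Bayesian clustering. \emph{J. Amer. Statist. Assoc.} \textbf{119}.
\bibitem{ManoleHo} Manole, T. and Ho, N. (2022). Refined convergence rates for maximum likelihood estimation under finite mixture models. \emph{Proceedings of ICML 2022}.
\bibitem{MH13} Miller, J. W. and Harrison, M. T. (2013). A simple example of Dirichlet process mixture inconsistency for the number of components. \emph{Advances in Neural Information Processing Systems} \textbf{26}.
\bibitem{MH14} Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman--Yor process mixtures for the number of components. \emph{J. Mach. Learn. Res.} \textbf{15}, 3333--3370.
\bibitem{Nobile} Nobile, A. (1994). \emph{Bayesian Analysis of Finite Mixture Distributions}. Ph.D. thesis, Carnegie Mellon University.
\bibitem{OhnLin} Ohn, I. and Lin, L. (2023). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. \emph{Bernoulli} \textbf{29}.
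\bibitem{PPY} Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. \emph{Probab. Theory Related Fields} \textbf{92}, 21--39.
\bibitem{Pit03} Pitman, J. (2003). Poisson--Kingman partitions. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{40}, 1--34.
\bibitem{RLP} Regazzini, E., Lijoi, A. and Pr\"unster, I. (2003). Distributional results for means of normalized random measures with independent increments. \emph{Ann. Statist.} \textbf{31}, 560--585.
\bibitem{RM} Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. \emph{J. Roy. Statist. Soc. B} \textbf{73}, 689--710.
\bibitem{SSV} Schilling, R. L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter.
\bibitem{Yang} Yang, C.-Y., Xia, E., Ho, N. and Jordan, M. I. (2019). Posterior distribution for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.
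\bibitem{ZMD} Zeng, C., Miller, J. W. and Duan, L. L. (2023). Consistent model-based clustering using the quasi-Bernoulli stick-breaking process. \emph{J. Mach. Learn. Res.} \textbf{24}.
\end{thebibliography}

\end{document}
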